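\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Optimal Accuracy of Variational Quantum Machine Learning\\ with Quantum Error Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational quantum machine learning (QML) depends on rotation gates with freely adjustable angles, which error-detecting codes protect poorly. Simulations of a classifier in the [[4,2,2]] code have shown that noise on these gates limits its accuracy, and it has since been proved that every exact unitary implementation of a generic rotation has an error linear in the physical error rate $p$. Neither result says how small this error can be made. We show that, with $m$ trainable angles and $N$ physical operations, the optimal error at first order in $p$ is $p\,N^{-\Theta(N/m)}$. The lower bound holds for all but a fraction $2^{-N}$ of the angles, for every code, and with arbitrary ancillas, flags, feed-forward and post-selection. The upper bound holds for every angle. It is attained in the [[4,2,2]] code by a circuit that is exact without noise, has noisy ancillas throughout, and has second-order error $O(Np^2)$. In particular, $\Theta(\log(1/p)/\log\log(1/p))$ operations are necessary and sufficient to bring the error of one generic rotation down to $p^{3/2}$, whereas Clifford$+T$ synthesis and flagged binary rotations use order $\log(1/p)$. An accuracy limit therefore exists at every circuit size, but its leading term falls faster than exponentially with that size.
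\end{abstract}

\maketitle

\section{Introduction}
A Variational Quantum Classifier (VQC) learns by adjusting the angles of its rotation gates~\cite{Biamonte}. To run one on noisy hardware, we would like to encode it in a quantum error correction (QEC) code, or at least in a small error-detecting code. The adjustable angles are the obstacle, since no code that detects single-qubit errors has a continuous family of transversal logical gates~\cite{EK}.

Adermann, Suzuki and Usman~\cite{ASU} studied this problem by simulating a two-qubit VQC in the [[4,2,2]] code, with the rotations performed on ancilla qubits. They found that the training accuracy levels off below $1$ when the ancillas are noisy, however many rounds of syndrome extraction are used, and that it stays reliably above $0.90$ only for ancilla error rates up to $0.003$--$0.004$. They argued, without proof, that a similar limit should apply to other classifiers and codes. Later work has examined error detection and partial error correction for QML in more detail~\cite{AKSU,Kang}.

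There are two established ways to treat an arbitrary angle. The first applies it directly and accepts a logical error proportional to the physical error rate $p$~\cite{Self,Akahoshi,Zhong}. The coefficient can be reduced when the angle $\theta$ is small~\cite{Choi,Toshio}, for example to $O(\theta^{3/2})$~\cite{McArdle}. The second approximates the angle to precision $\varepsilon$ using protected gates. Clifford$+T$ synthesis takes $O(\log(1/\varepsilon))$ gates~\cite{RS}, and in the worst case it needs $\Omega(\log(1/\varepsilon))$ $T$ states even with measurements and feed-forward~\cite{Beverland}. The flag circuits of Dasu and Criger~\cite{DC} protect an $l$-bit angle in the iceberg codes with $O(l)$ gates, which gives the same scaling. For noiseless circuits, Zhang \textit{et al.}~\cite{Zhang} obtain constant overhead by sharing a bank of resource states among many rotations, and catalysts prepared in advance give a sub-logarithmic $T$-count per rotation~\cite{Theta}.

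The closest rigorous limit that we know of is due to Lu and Liu~\cite{LL}. They prove that, for all but countably many angles, every exact unitary implementation of a logical rotation has an undetectable single fault, and so has error $\Theta(p)$. Their argument gives no bound on the coefficient and does not cover intermediate measurements. It has thus remained open how much accuracy a given number of noisy gates can buy.

We answer this question at first order in $p$, up to constants in the exponent. For $m$ angles and circuits of size $N$, with $N$ above a constant multiple of $m$, we prove that the smallest achievable error lies between
\begin{equation}
 p\,N^{-C N/m}\quad\text{and}\quad p\,N^{-cN/m}+O(Np^2)
\end{equation}
for all but a fraction $2^{-N}$ of the angles, where $c,C>0$ are absolute constants and $Np\le1/10$. In Section~\ref{setup} we define the task, the encoding and the noise. In Section~\ref{circuits} we construct the rotation circuits. We prove both bounds and derive the optimal gate counts in Section~\ref{results}, and we discuss their implications and limitations in Section~\ref{conclusion}.

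\section{Theoretical set-up}\label{setup}
We take a VQC to consist of $m\ge1$ rotations $R_Z(\theta_i)=e^{-i\theta_iZ/2}$, together with preparations of $\ket0$ and the gates $X$, $Z$, $H$, $S$, CNOT and Toffoli, followed by measurements in the $Z$ basis. We write $G$ for its number of operations plus its number of input qubits. Since $R_X$ and $R_Y$ are Clifford conjugates of $R_Z$, the parity classifier of Ref.~\cite{ASU} is an example with $m=6$.

Parity can also be computed with no rotations, so a lower bound requires a task for which the angles matter. We use the following \emph{reference task}. For $\theta\in[0,2\pi)^m$, let
\begin{equation}
 \ket\theta=\bigotimes_{i=1}^m R_Z(\theta_i)\ket+ .
\end{equation}
A label $s\in\{0,1\}^m$ is drawn uniformly, and the classifier receives a noiseless copy of $VZ^s\ket\theta$, where $Z^s=\bigotimes_iZ^{s_i}$. The encoding $V$ is any isometry from $m$ to $n$ qubits that does not depend on $\theta$. The classifier knows $\theta$, and it either outputs a label or rejects the shot. Its \emph{error} is the probability of a wrong label given acceptance, that is, one minus its accuracy. Without noise, the VQC that applies $R_Z(-\theta_i)$ and $H$ to each logical qubit and then measures has error zero, and it has $G=4m$.

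\subsection{Logical Encoding}\label{encoding}
For the upper bound we store each logical qubit in its own [[4,2,2]] block, with physical qubits $q_0,\dots,q_3$ and stabilisers $XXXX$ and $ZZZZ$. The logical operators are $\bar X=X_0X_2$ and $\bar Z=Z_0Z_1$. We treat the second encoded qubit as a gauge qubit, with gauge operators $X_0X_1$, $X_2X_3$, $Z_0Z_2$ and $Z_1Z_3$. We use the following standard operations~\cite{AGP,AC}, and write $P(\alpha)=\mathrm{diag}(1,e^{i\alpha})$.
\begin{enumerate}
\item \textbf{Error detection:} Measure the four gauge operators in the order listed, each with a fresh ancilla and two CNOT gates. Reject if the two $X$ outcomes differ or the two $Z$ outcomes differ.
\item \textbf{Preparation of $\ket0$:} Prepare Bell pairs on $q_0q_1$ and on $q_2q_3$.
\item \textbf{Clifford gates:} Apply $\bar X$, $\bar Z$ and CNOT transversally. For $H$, apply $H^{\otimes4}$ and exchange the names of $q_1$ and $q_2$.
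\item \textbf{Measurement:} Measure all four qubits, reject if their parity is odd, and otherwise report the parity of $q_0$ and $q_1$.
\item \textbf{Unprotected phase gate:} Apply a CNOT from $q_0$ to $q_1$, then $P(\alpha)$ on $q_1$, then the CNOT again. This is a logical $P(\alpha)$.
\end{enumerate}
A \emph{rectangle} is one of operations 2--5, preceded by error detection on each of its input blocks. It contains a bounded number of physical operations.

\subsection{Noise and Error Models}\label{noise}
A physical circuit is a sequence of \emph{locations} of two kinds. A \emph{Clifford location} is a preparation of $\ket0$, a destructive $Z$ measurement, or a Clifford gate on one or two qubits. A \emph{tunable gate} is an arbitrary unitary on one or two qubits. Connectivity is unrestricted and classical processing is free. Each location, and the final decision, may depend in any way on $\theta$, $p$, earlier outcomes and random bits. The \emph{size} of a circuit is its number of input qubits plus the largest number of locations in any run.

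Let $0<p\le1/4$. With probability $p$, a tunable gate is followed by a uniformly random non-identity Pauli operator on its qubits. A Clifford location suffers a Pauli fault, with any distribution, with probability at most $4p$. For a measurement this means a flipped outcome. Faults are independent, and idle qubits are noiseless. The gate noise model of Ref.~\cite{ASU}, with equal ancilla and physical error rates, is a special case.

For an encoded circuit, we call a run \emph{sparse} if no rectangle contains two faults, and no two rectangles that are consecutive on a block are both faulty. The next lemma follows the usual analysis of error-detecting gadgets~\cite{AGP}.

\begin{lemma}\label{lem:rect}
In a sparse run that is not rejected, the logical qubits undergo the intended operations, except that a faulty unprotected gate $P(\alpha)$ may act as $\sigma P(\pm\alpha)$ for some Pauli operator $\sigma$. Whether a rectangle rejects does not depend on the logical state.
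\end{lemma}

\begin{proof}
We show by induction that, given the faults and outcomes so far, the state is a Pauli error times a code state in which the gauge qubits are uncorrelated with the logical qubits. We count the weight of the error on a block modulo gauge operators, and call a block clean if this weight is zero.

Fault-free error detection acts only on the gauge qubit, and rejects exactly when the error anticommutes with a stabiliser. It therefore rejects every error of weight one, and any error that it accepts is a logical Pauli operator times a gauge operator. We absorb such an operator into the code state, so a fault-free rectangle has clean outputs. By sparseness, every faulty rectangle then has clean inputs and fault-free successors.

Consider one fault in a rectangle of type 2--4. A fault in a gauge measurement may flip its outcome. It can also leave an error on both measured qubits, but only by spreading through the last CNOT, and multiplying by the measured gauge operator then reduces the weight to at most one. Any Pauli error on a Bell pair equals an error on one of its qubits. Transversal gates do not increase the weight within a block. The fault therefore leaves weight at most one on each block. Such an error is trivial or is rejected by the next error detection, and it cannot change an accepted measurement result.

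In a rectangle of type 5, we move the fault to the end. It remains a Pauli operator, and at most changes the sign of $\alpha$ on the way. The next error detection rejects it or leaves a logical Pauli operator $\sigma$. In all cases, rejection is decided by the faults alone.
\end{proof}

\section{Rotation Circuits}\label{circuits}
All circuits in this section act on logical qubits. We fix an integer $L\ge1$ and a power of two $K\ge4$, and set
\begin{equation}
 B=K^2=2^b,\quad \omega=e^{2\pi i/B},\quad q=\sin^2(\pi/K).
\end{equation}
We call the gates $P_k=\mathrm{diag}(1,\omega^k)$ \emph{table phases}. They include $S$. Our plan is to expand the angle in $L$ digits, each carrying about $b$ bits, and to pay only a constant number of gates per digit by sharing the table. Sharing a table to save a logarithmic factor is an idea that goes back to Lupanov~\cite{Lupanov}. The remainder of the expansion is supplied exactly by unprotected gates, which act only on a branch of probability $q^L$.

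\subsection{Rotations from Table Phases}
\begin{lemma}\label{lem:digits}
For every complex $z$ with $|z|\le1/2$ there are angles $\varphi_{j,c}$, for $0\le j\le L$ and $c\in\{0,1\}$, such that
\begin{equation}\label{eq:digits}
 z=\sum_{j=0}^{L-1}(1-q)q^jw_j+q^Lw_L,\quad w_j=\frac{e^{i\varphi_{j,0}}+e^{i\varphi_{j,1}}}2,
\end{equation}
and $\varphi_{j,c}$ is a multiple of $2\pi/B$ whenever $j<L$.
\end{lemma}

\begin{proof}
Since $K\sin(\pi/K)\ge2\sqrt2$ for $K\ge4$, we have $8/B\le q\le1/2$. Every point of the closed unit disc is the midpoint of two points of the unit circle. Rounding both angles to multiples of $2\pi/B$ moves the midpoint by at most $\pi/B$.

Put $r_0=z$. If $|r_j|\le1/2$, then $r_j/(1-q)$ lies in the disc, so we can choose a rounded midpoint $w_j$ within $\pi/B$ of it. Then $r_{j+1}=(r_j-(1-q)w_j)/q$ satisfies $|r_{j+1}|\le\pi/(Bq)<1/2$. After $L$ steps we take $w_L=r_L$ without rounding.
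\end{proof}

We turn Eq.~\eqref{eq:digits}, with $z=e^{i\theta/2}/2$, into a gate by a linear combination of unitaries and one round of oblivious amplitude amplification~\cite{Berry}. Block encodings have also been used to synthesise rotations in Ref.~\cite{Vasconcelos}. The steps are as follows.
\begin{enumerate}
\item \textbf{Prepare the ancillas:} Prepare $L$ fresh qubits in the state $HP_KH\ket0$, and one in the state $\ket+$. Call the resulting state $\ket\chi$, with basis states $\ket{u}\ket{c}$. Each bit of $u$ is $1$ with probability $q$. The number $j(u)$ of leading ones therefore equals $j$ with probability $(1-q)q^j$ for $j<L$, and equals $L$ with probability $q^L$.
\item \textbf{Select a phase:} Let $D$ multiply $\ket d\ket u\ket c$ by $\exp[i(2d-1)\varphi_{j(u),c}]$, where $d$ is the data bit. To apply $D$ or $D^\dagger$, first compute the products $u_1\cdots u_j$ into work qubits. For each of the $4(L+1)$ values of $(j,c,d)$, compute its indicator into a fresh flag qubit, apply the phase to the flag, and uncompute the indicator. Measure the flag and reject if it is $1$. Finally, uncompute the products.
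\item \textbf{Amplify:} With $\Lambda=1-2\ket\chi\!\bra\chi$, apply the sequence $D\Lambda D^\dagger\Lambda D$. The ancillas are not used again.
\end{enumerate}
The reflection $\Lambda$ is made from the circuit in step 1, its inverse, and a multiply controlled $Z$ gate. The whole circuit has $O(L)$ operations. Each is a preparation, a measurement, $X$, $Z$, $H$, CNOT, Toffoli or a table phase, apart from the twelve phase gates with $j=L$. We call these the \emph{tail gates} and leave them unprotected.

\begin{lemma}\label{lem:gadget}
The circuit implements $R_Z(\theta)$ exactly, up to a global phase, and never rejects in the absence of faults. Suppose that every rotation of a VQC is implemented in this way, and that $k$ tail gates $P(\alpha)$ are replaced by gates of the form $\sigma P(\pm\alpha)$. Then either the run is rejected with certainty, or it is accepted and the state before the final measurement is within $10k\,q^{L/2}$ of the ideal state in norm, up to a phase.
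\end{lemma}

\begin{proof}
Fix the data bit $d$ and put $\zeta=\bra\chi D\ket\chi$. By Eq.~\eqref{eq:digits}, $\zeta=e^{i(2d-1)\theta/2}/2$. Direct calculation gives
\begin{equation}
 \Lambda D^\dagger\Lambda D\ket\chi=(4|\zeta|^2-1)\ket\chi-2\zeta D^\dagger\ket\chi .
\end{equation}
The first term vanishes, so the final $D$ gives $-2\zeta\ket\chi$. This is the action of $-R_Z(\theta)$ on $\ket d$.

If some $\sigma$ is $X$ or $Y$, the corresponding flag is measured as $1$ and the run is rejected. Otherwise each faulty tail gate is a phase gate with a different angle, and all flags return to $0$. Let $\Pi$ project onto $u=1\cdots1$, so that $\|\Pi\ket\chi\|=q^{L/2}$. The gates within $D$ and $D^\dagger$ commute with $\Pi$, and for every unit vector $\psi$ we have $\|\Pi\Lambda\psi\|\le\|\Pi\psi\|+2q^{L/2}$. The ideal state at each tail gate therefore has $\|\Pi\psi\|\le5q^{L/2}$. The flag of a tail gate is $1$ only on the range of $\Pi$, so changing its angle moves this state by at most $10q^{L/2}$. A telescoping sum over the $k$ gates completes the proof.
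\end{proof}

\subsection{Supplying the Non-Clifford Gates}\label{supply}
It remains to build the Toffoli gates and table phases from the operations of Section~\ref{encoding}. We use known components, and include the checks that we need. Addition modulo $2^b$ takes $O(b)$ CNOT and Toffoli gates~\cite{Cuccaro}.
\begin{enumerate}
\item \textbf{Toffoli gates:} Use the [[8,3,2]] code~\cite{CH}. Its qubits are indexed by $v\in\{0,1\}^3$, and it encodes $\ket a$ as the equal superposition of the two strings $f(v)=a_0\oplus a\cdot v$ with $a_0\in\{0,1\}$. Encode the three qubits using $H$, CNOT and five ancillas. Apply an unprotected $P((-1)^{|v|}\pi/4)$ to qubit $v$, decode, and reject unless all five ancillas are measured as $0$. The sum $\sum_v(-1)^{|v|}f(v)$ is $\pm4$ for $a=111$ and is zero otherwise, so this applies CCZ, which is a Toffoli gate up to Hadamard gates. One faulty phase gate is a single-qubit error on a code of distance two. If the run is accepted despite it, the gate is still exactly CCZ.

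\item \textbf{One Fourier state:} Let $\ket{F_k}=B^{-1/2}\sum_y\omega^{-ky}\ket y$. Adding $w$ to this register multiplies the state by $\omega^{kw}$~\cite{KSV}. The state $\ket{F_1}$ is a product state, made with $b$ unprotected phase gates. Prepare two copies and compare them as in Ref.~\cite{Jones}. Adding the first register to the second maps $\ket{F_k}\ket{F_l}$ to $\ket{F_{k-l}}\ket{F_l}$. Measure the first register in the $X$ basis, and accept only $\ket{F_0}=\ket+^{\otimes b}$. Two correct copies always pass. If at least one copy is correct, the accepted output is exactly $\ket{F_1}$. This step is performed once for the whole VQC.

\item \textbf{Batches of resource states:} To make $B$ copies of $P_k\ket+$, use Hamming weight phasing~\cite{Gidney}. Prepare $\ket+^{\otimes B}$ and compute its Hamming weight $w$ with a binary tree of adders. Compute $kw \bmod B$, add it to $\ket{F_1}$, and uncompute the work registers. This leaves $\ket{F_1}$ unchanged and costs $O(B+b^2)=O(B)$ operations.

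\item \textbf{Table phases:} Keep a bank of resource states, as in Ref.~\cite{Zhang}, and make a new batch whenever the required state is out of stock. To apply $P_k$, perform a CNOT from the data to a copy of $P_k\ket+$ and measure the copy. The two outcomes are equally likely for any data state, and they apply $P_k$ or $P_{-k}$ up to a phase. In the second case, continue with $P_{2k}$~\cite{PAR}. If the circuit contains $t$ table phases, reject the run when it would need more than $4t$ attempts in total.
\end{enumerate}
Without faults, the last step rejects only if $4t$ fair coins give fewer than $t$ successes. By Hoeffding's inequality, this has probability at most $e^{-t/2}$. Every run uses at most $4t/B+B$ batches, so all the table phases together cost $O(t+B^2)$ operations. Since $t=O(G+mL)$, the encoded VQC has physical size at most
\begin{equation}\label{eq:size}
 C_0\,(G+mL+B^2)
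\end{equation}
for an absolute constant $C_0$.

\section{Results and Discussion}\label{results}
We first prove that every implementation has an accuracy limit. We then show that the circuits of Section~\ref{circuits} attain it, and translate the two bounds into gate counts.

\subsection{Accuracy with Noise and Any Error Detection}
\begin{theorem}\label{thm:lower}
There is an absolute constant $C_1$ with the following property. For every encoding $V$ of $m$ qubits and every $N\ge2$, there is an exceptional set occupying a fraction at most $2^{-N}$ of $[0,2\pi)^m$. For every $\theta$ outside this set and every $p$, any circuit of size at most $N$ that accepts with probability at least $N^{-N}$ has
\begin{equation}
 \text{\rm error}\ \ge\ p\,N^{-C_1N/m}
\end{equation}
on the reference task. This holds for any rates of Pauli faults at the Clifford locations, including zero.
\end{theorem}

The last sentence means that the limit is set by the noise on the tunable gates alone. In Ref.~\cite{ASU} these gates act on the ancillas.

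As in Ref.~\cite{LL}, we use the fact that Pauli faults span all variations of a gate. An accurate circuit must therefore have wrong-label amplitudes that are small and have small gradients. We show that this can happen only on a small set of angles. This is a quantitative Sard theorem in the spirit of Yomdin~\cite{Yomdin}, and it uses a counting method related to that of Ref.~\cite{DK}. We prove it directly because we need its dependence on $N$.

\subsubsection{Amplitudes of a Single Run}
We add ideal $Z$ measurements of any qubits left at the end of a run. Each qubit is then measured exactly once, so there are at most $N$ outcomes. A \emph{layout} specifies the types and positions of all locations, the Clifford gates up to phase, the prepared bit values, all outcomes and an output label $\ell$. It leaves the tunable gates unspecified. There are $O(N^2)$ choices per location, and hence $N^{O(N)}$ layouts.

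Fix a layout with $J$ tunable gates, and note that $J+m\le N$. Replace these gates by arbitrary complex matrices $x=(x_1,\dots,x_J)$. For $r\in\{0,1\}^m$, let $g_r(x,\theta)$ be the amplitude of the layout on the input $VZ^{\ell\oplus r}\ket\theta$. The label is correct for $r=0$ and wrong otherwise. The amplitude is linear in each $x_j$ and in each pair $(\cos\frac{\theta_i}2,\sin\frac{\theta_i}2)$. If $e_k$ is the $k$th unit vector, then
\begin{equation}\label{eq:dtheta}
 \frac{\partial g_r}{\partial\theta_k}=-\frac i2\,g_{r\oplus e_k}.
\end{equation}
We define
\begin{align}
 E&=\sum_{r\ne0}|g_r|^2,\qquad Y=|g_0|^2+E,\\
 W&=E+\sum_{r\ne0}\|\nabla_xg_r\|^2,
\end{align}
where $\nabla_x$ is the complex gradient in all the matrix entries. When the $x_j$ are unitary, $Y\le1$, because the input states are orthonormal.

If $x_j$ is unitary of dimension $d_j\in\{2,4\}$, the matrices $\sigma x_j/\sqrt{d_j}$ form an orthonormal basis as $\sigma$ runs over the $d_j^2$ Pauli operators. Let $x^{j,\sigma}$ denote $x$ with $x_j$ replaced by $\sigma x_j$. Linearity in $x_j$ gives, for unitary $x$,
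\begin{equation}\label{eq:W}
 W(x)=E(x)+\sum_{j=1}^J\frac1{d_j}\sum_\sigma E(x^{j,\sigma}).
\end{equation}

\subsubsection{Volume of the Well-Protected Angles}
We use three standard facts~\cite{Federer,Fulton}. By Sard's theorem, the regular values of a smooth map are dense. By the area formula, if $f$ is a smooth map from an $m$-manifold to $\mathbb R^m$, then $\int|df_1\wedge\dots\wedge df_m|$ is the integral over $\mathbb R^m$ of the number of regular preimages, and is at least the volume of the image. By B\'ezout's inequality, $\nu$ polynomial equations of degree at most $\delta$ in $\nu$ unknowns have at most $\delta^\nu$ solutions with nonsingular Jacobian.

\begin{lemma}\label{lem:sard}
Fix a layout, $\beta>0$ and $0<\kappa\le1/25$. Let $\mathcal S$ be the set of $\theta\in(0,2\pi)^m$ for which some unitary $x$ satisfies
\begin{equation}\label{eq:shell}
 0.9\beta^2\le|g_0|^2\le1.1\beta^2,\qquad W\le\kappa^2\beta^2 .
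\end{equation}
Then $\operatorname{vol}\mathcal S\le N^{C_2N}\kappa^m$ for an absolute constant $C_2$.
\end{lemma}

\begin{proof}
Let $y\in\mathbb R^M$ list the real and imaginary parts of the entries of $x$, so that $M+2m\le32N$. Define
\begin{equation}
 Q(y,\theta)=\frac W{\kappa^2\beta^2}+100\Big(\frac{|g_0|^2}{\beta^2}-1\Big)^2+\frac{\|y\|^2}{4N}.
\end{equation}
Choose a regular value $v$ of the map $(y,\theta)\mapsto\nabla_yQ$ with $\|v\|\le1/(4\sqrt N)$. Then
\begin{equation}
 \Gamma=\{(y,\theta)\in\mathbb R^M\times(0,2\pi)^m:\nabla_yQ=v,\ Q<9\}
\end{equation}
is a smooth $m$-manifold, possibly empty. If $M=0$, the condition on the gradient is absent.

We first show that the projection of $\Gamma$ to the angles contains $\mathcal S$. Everywhere we have $|v\cdot y|\le\sqrt Q/2$. For $\theta\in\mathcal S$, the unitary point in Eq.~\eqref{eq:shell} has $\|y\|^2\le4N$, so it has $Q\le3$ and $Q-v\cdot y\le3.5$. The function $y\mapsto Q-v\cdot y$ tends to infinity with $\|y\|$, so it has a minimiser. There $\nabla_yQ=v$ and $Q-\sqrt Q/2\le3.5$, which forces $Q<9$.

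We next bound the rate at which $\theta$ can change along $\Gamma$. On $\Gamma$ we have
\begin{equation}\label{eq:onGamma}
 \sqrt W<3\kappa\beta,\qquad|g_0|>0.8\beta,\qquad\|y\|<6\sqrt N.
\end{equation}
Put $h=(g_{e_1},\dots,g_{e_m})$. By Eq.~\eqref{eq:dtheta},
\begin{equation}
 dh_k=\nabla_xh_k\cdot dx-\frac i2g_0\,d\theta_k-\frac i2\sum_{l\ne k}g_{e_k\oplus e_l}\,d\theta_l .
\end{equation}
The matrix in the first term has Frobenius norm at most $\sqrt W$. The matrix $(g_{e_k\oplus e_l})_{k\ne l}$ has Frobenius norm at most $\sqrt{2W}$. On every tangent vector, therefore,
\begin{equation}
 \tfrac12\big(|g_0|-\sqrt{2W}\big)\|d\theta\|\le\|dh\|+\sqrt W\,\|dy\| .
\end{equation}
By Eq.~\eqref{eq:onGamma} and $\kappa\le1/25$, the coefficient on the left exceeds $0.3\beta$. The map
\begin{equation}
 \Phi=\big(y,\ h/(3\kappa\beta)\big):\Gamma\to\mathbb R^{M+2m}
\end{equation}
thus satisfies $\|d\theta\|\le15\kappa\|d\Phi\|$, and each of its coordinates is smaller than $6\sqrt N$ in absolute value.

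Comparing the determinants of these two quadratic forms and using the Cauchy--Binet formula gives
\begin{equation}\label{eq:jac}
 |d\theta_1\wedge\dots\wedge d\theta_m|\le(15\kappa)^m\sum_I\Big|\bigwedge_{a\in I}d\Phi_a\Big|,
\end{equation}
where $I$ runs over the at most $2^{32N}$ sets of $m$ coordinates.

Fix $I$ and $\xi\in\mathbb R^m$. A regular preimage of $\xi$ under $\Phi_I$ is a nonsingular solution of the equations $\nabla_yQ=v$ and $\Phi_I=\xi$. Replace each $\theta_i$ by the two unknowns $\cos\frac{\theta_i}2$ and $\sin\frac{\theta_i}2$, and add the equation that their squares sum to one. Distinct nonsingular solutions remain distinct and nonsingular. We now have $M+2m$ polynomial equations of degree at most $4N$ in $M+2m$ unknowns, so there are at most $(4N)^{32N}$ such solutions. There are none unless $\xi$ lies in a cube of side $12\sqrt N$. Integrating Eq.~\eqref{eq:jac} over $\Gamma$ with the area formula yields
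\begin{equation}
 \operatorname{vol}\mathcal S\le(15\kappa)^m\,2^{32N}(12\sqrt N)^m(4N)^{32N}.
\end{equation}
Since $m\le N$ and $N\ge2$, this proves the lemma.
\end{proof}

\subsubsection{Averaging over Runs}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau=(2N)^{-N}/4$. The intervals $[0.9\beta^2,1.1\beta^2]$ with $\beta^2=1.2^{-k}$ cover $[\tau,1]$ using $O(N\log N)$ values of $k$. Put $\kappa=N^{-C_3N/m}$. We take as the exceptional set the union of the sets $\mathcal S$ over these values of $\beta$ and all layouts, together with the boundary of the cube. For a large enough absolute constant $C_3$, we have $\kappa\le1/25$, and Lemma~\ref{lem:sard} bounds the fraction of exceptional angles by $2^{-N}$.

Fix any other $\theta$. We claim that every layout and every unitary $x$ satisfy
\begin{equation}\label{eq:pointwise}
 W\ge\frac{\kappa^2}3\,(Y-2\tau).
\end{equation}
This is immediate if $Y\le2\tau$. If $|g_0|^2\le Y/2$, then $W\ge E\ge Y/2$. Otherwise $|g_0|^2>Y/2>\tau$, so $|g_0|^2$ lies in one of the intervals. As $\theta$ is not exceptional, $W>\kappa^2\beta^2\ge\kappa^2Y/2.2$, which proves the claim.

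Now consider a circuit. Sample in advance its random bits and the randomness that determines its Clifford faults, and condition on them. Absorb these faults into the Clifford gates, the prepared bit values and the classical processing. The circuit becomes a decision tree on measurement outcomes with at most $2^N$ leaves. Each accepting leaf specifies a layout and the intended tunable gates. The tree does not depend on the faults at the tunable gates, since the controller does not see them.

For one leaf, let $\mathbb E$ average over these remaining faults, which turn the intended gates into a random unitary tuple $x$. At each tunable gate, every Pauli operator has probability between $p/15$ and $1$. Multiplying the fault at gate $j$ by a fixed $\sigma$ therefore changes the probability of a fault pattern by a factor of at most $15/p$. Hence $\mathbb E\,E(x^{j,\sigma})\le(15/p)\,\mathbb E\,E(x)$, and Eq.~\eqref{eq:W} gives
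\begin{equation}\label{eq:avg}
 \mathbb E\,W\le\frac{61N}p\,\mathbb E\,E .
\end{equation}

The probability of acceptance is $2^{-m}\sum\mathbb E\,Y$, and that of acceptance with a wrong label is $2^{-m}\sum\mathbb E\,E$, where both sums run over the accepting leaves. Summing Eqs.~\eqref{eq:pointwise} and~\eqref{eq:avg} over these leaves gives
\begin{equation}
 \Pr[\text{accept, wrong}]\ge\frac{p\kappa^2}{183N}\Big(\Pr[\text{accept}]-\tfrac12N^{-N}\Big).
\end{equation}
This inequality is linear in the probabilities, so it still holds when we remove the conditioning. If $\Pr[\text{accept}]\ge N^{-N}$, the error is at least $p\kappa^2/(366N)$. Since $N/m\ge1$ and $N\ge2$, we may take $C_1=2C_3+10$.
\end{proof}

The exceptional fractions are summable in $N$. By the Borel--Cantelli lemma, for a fixed code and almost every $\theta$, the bound holds for all sufficiently large $N$.

\subsection{Accuracy with Noise and the [[4,2,2]] Code}
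\begin{theorem}\label{thm:upper}
There are absolute constants $c,C_4>0$ with the following property. Every VQC, with any angles, has for every $N\ge C_4G$ an implementation in the [[4,2,2]] code of size at most $N$ that does not depend on $p$. If $Np\le1/10$, then for every correctly encoded input it accepts with probability at least $1/2$, and its accepted output distribution is within total variation distance
\begin{equation}\label{eq:upper}
 p\,N^{-cN/m}+C_4Np^2
\end{equation}
of the noiseless output distribution.
\end{theorem}

\begin{proof}
Use the circuits of Section~\ref{circuits}, with $L=\lfloor N/(3C_0m)\rfloor$ and with $K$ the largest power of two such that $K^4\le N/(3C_0)$. For large enough $C_4$, the size in Eq.~\eqref{eq:size} is at most $N$. We also have $K\ge4$, $L\ge20$, $L\ge N/(6C_0m)$ and
\begin{equation}\label{eq:q}
 \sqrt q\le\pi/K\le2\pi(3C_0/N)^{1/4}\le N^{-1/5}.
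\end{equation}
A fault-free run is rejected only if it exceeds the limit on attempts. As $t\ge12L$, the acceptance probability is at least $(1-4Np)(1-e^{-t/2})\ge1/2$.

Call a run \emph{bad} if it is not sparse, if two of the eight unprotected rectangles in one Toffoli gate are faulty, or if two of the $2b$ unprotected rectangles for the Fourier state are faulty. Each rectangle has $O(1)$ locations and at most two immediate successors. Although the circuit is adaptive, each location is chosen before its fault is drawn. A union bound over the first fault of a pair, and then the second, gives
\begin{equation}
 \Pr[\text{bad}]=O\big((N+b^2)p^2\big)=O(Np^2).
\end{equation}

Consider an accepted run that is not bad. Condition on all its faults, and on all its outcomes before the final readout. By Lemma~\ref{lem:rect}, only the unprotected gates can act incorrectly. By Section~\ref{supply}, every Toffoli gate and the Fourier state are exact, and hence so is every table phase. Only the tail gates remain. If $k$ of their rectangles are faulty, Lemma~\ref{lem:gadget} puts the final logical state within $10kq^{L/2}$ of the ideal one. The readout reports the logical values correctly, and its acceptance does not depend on them. The conditional output distribution is thus within $10kq^{L/2}$ of the ideal distribution.

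There are $12m$ tail rectangles, so $\mathbb E\,k=O(mp)$. The total variation distance is therefore at most
\begin{equation}
 \frac{10q^{L/2}\,\mathbb E\,k+\Pr[\text{bad}]}{\Pr[\text{accept}]}=O\big(mp\,q^{L/2}+Np^2\big).
\end{equation}
By Eq.~\eqref{eq:q}, and after enlarging $C_4$, the first term is at most $pN^{2-L/5}\le pN^{-L/10}$. We may take $c=1/(60C_0)$.
\end{proof}

The bound is uniform in the angles, so it holds at every step of training and not only at convergence. No ancilla is assumed to be noiseless, including those used for syndrome extraction. For the six-rotation classifier of Ref.~\cite{ASU}, a size of order $\log(1/p)/\log\log(1/p)$ makes the first term of Eq.~\eqref{eq:upper} smaller than $p^2$. The output error is then
\begin{equation}
 O\!\left(p^2\,\frac{\log(1/p)}{\log\log(1/p)}\right)
\end{equation}
as $p\to0$. In the original encoding the error is of order $p$ at generic angles, because a fault equal to the generator of a rotation shifts its angle by $\pi$ and triggers no syndrome.

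\subsection{Optimal Errors and Gate Counts}
We now apply both theorems to the reference task, with the input encoded as in Section~\ref{encoding} and the gauge qubits in a fixed state. The lower bounds hold equally for any other encoding. Let $\gamma(N,\theta)$ be the infimum of $\limsup_{p\to0}(\text{error}/p)$ over circuits of size at most $N$ that accept with probability at least $1/2$ for small $p$. The two theorems immediately give the following.

\begin{corollary}
For $N\ge4C_4m$ and all but a fraction $2^{-N}$ of the angles,
\begin{equation}
 N^{-C_1N/m}\le\gamma(N,\theta)\le N^{-cN/m}.
\end{equation}
\end{corollary}

We can also fix $p$ and ask for a given error.

\begin{corollary}\label{cor:count}
Let $0<\varepsilon\le p/4$, and put
\begin{equation}
 \lambda=\log_2\frac p\varepsilon,\qquad N_*=m+\frac{m\lambda}{\log_2(m\lambda)} .
\end{equation}
Outside a fraction $2^{-\Omega(N_*)}$ of the angles, error at most $\varepsilon$ with acceptance probability at least $1/2$ requires size $\Omega(N_*)$. For all angles, size $O(N_*)$ suffices provided that $\varepsilon\ge C_5N_*p^2$, where $C_5$ is an absolute constant.
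\end{corollary}

\begin{proof}
Let $N$ be the largest integer with $C_1N\log_2N<m\lambda$, so that $N=\Omega(m\lambda/\log(m\lambda))$. Every circuit has size at least $m$. If $N\le m$, this already gives the lower bound. Otherwise $N=\Omega(N_*)$, and Theorem~\ref{thm:lower} excludes size at most $N$.

For the upper bound, let $N$ be a large constant multiple of $N_*$. Then $cN\log_2N\ge m(\lambda+1)$, so the first term of Eq.~\eqref{eq:upper} is at most $\varepsilon/2$. For large $C_5$, the hypothesis makes the second term at most $\varepsilon/2$ and also gives $Np\le1/10$.
\end{proof}

For one rotation and $\varepsilon=p^{3/2}$, the optimal size is $\Theta(\log(1/p)/\log\log(1/p))$ as $p\to0$. This count includes every Clifford gate and the preparation of every resource state. It is asymptotically below the cost of the flag circuits of Ref.~\cite{DC} at the same precision, and below the worst-case $T$-count of any Clifford$+T$ method~\cite{Beverland}. There is no conflict with the latter bound, because the Fourier state and the tail gates use $O(\log N)$ noisy rotations from outside that gate set.

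For a large classifier with $G=O(m)$ and $m=\Theta(p^{-a})$, where $0<a<1$ is fixed, Theorem~\ref{thm:upper} gives error $O(mp^2)$ at size $O(m)$. Direct unprotected rotations give error of order $mp$ at the same order of size. Constant overhead for many rotations is known in noiseless approximate compilation~\cite{Zhang}. Here it is achieved by a circuit that is exact at $p=0$ and has faults at every location.

\section{Conclusions}\label{conclusion}
We have proved that the accuracy limit observed by Adermann, Suzuki and Usman~\cite{ASU} occurs for every code and every circuit of bounded size, on a task that requires generic angles. Flags, feed-forward and post-selection cannot remove it. We have also determined its magnitude, $p\,N^{-\Theta(N/m)}$ at first order in $p$. This supplies the coefficient left open by Lu and Liu~\cite{LL} and extends their conclusion to adaptive circuits. The [[4,2,2]] code already attains this scaling, so codes of larger distance can improve only the constant in the exponent and the terms of higher order in $p$.

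Our results are asymptotic, and we have run no simulations. The constants are large, and the construction uses $O(N)$ qubits, feed-forward and unrestricted connectivity. We do not claim that it outperforms existing circuits at the error rates $10^{-3}$--$10^{-2}$ studied in Ref.~\cite{ASU}. We have treated gate noise but not environmental noise on idle qubits, and we have not shown that the $Np^2$ term is optimal. It remains open to find the sharp constant in the exponent, and to decide whether the same scaling is possible with a bounded number of qubits per logical qubit.

\end{document}
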